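\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, natbib}
\bibpunct{(}{)}{;}{a}{,}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Si}{\mathrm{Si}}
\newcommand{\tr}{\mathrm{tr}}

\title{Minimax designs and estimators for switchback experiments\\ with finite carryover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a switchback experiment, a single system moves back and forth between treatment and
control. The effect of an assignment typically lasts for some time, so every switch
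contaminates the outcomes that follow it. Suppose that effects last for $m$ periods and
that the outcomes are bounded by $B$ but otherwise arbitrary. The standard design, which
is minimax among regular designs for the Horvitz--Thompson estimator, then has maximum
mean squared error close to $16mB^2/T$ over $T$ periods. This paper studies the minimax
problem with no restriction on the design or the estimator. We show that the minimax
risk is asymptotic to $c_mB^2/T$, that unbiased strategies attain it, and that $c_m$ can
be computed to any accuracy from finite convex programs. We do not obtain $c_m$ in closed
form, but we prove that $4(m+1)\le c_m\le 5.3(m+1)$. The upper bound holds for every $T$
under a simple design that draws one run length at random and then alternates
deterministically. Our analysis is design-based and uses no model for the outcomes.
\end{abstract}

\newpage
\tableofcontents
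\newpage

\section{Introduction}

Many interventions can only be applied to a whole system at once. A ride-sharing platform
that tests a pricing rule, for example, cannot split the riders of a city into two arms,
because both arms would compete for the same drivers. The usual solution is a switchback
experiment, in which the entire city receives treatment during some periods and control
during others. The difficulty is to decide when to switch. Long runs confound the
treatment with fluctuations in demand, while short runs leave few outcomes that are free
of carryover from the other arm.

The standard answer is due to \citet{bsz2023}. They assume that carryover lasts $m$
periods and that the potential outcomes are bounded by $B$. They fix the
Horvitz--Thompson estimator and minimize its maximum risk over \emph{regular} designs,
which toss independent coins at predetermined times. Away from the ends of the
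experiment, their solution tosses a fair coin every $m$ periods, and its maximum mean
squared error is $(16+o(1))mB^2/T$. Recently, \citet{hu2026} expressed the risk of the
same estimator in the frequency domain and optimized it over a family of designs whose
run lengths are independent and identically distributed. That paper reports a reduction
of at least $32\%$ relative to the standard fixed-block design. Both works fix the
estimator and restrict the design, so they leave open how small the maximum risk can be.

A separate line of work optimizes over all designs and estimators. Without interference,
this problem is understood in detail \citep{hull2026, sudijono2026}. Under interference,
of which carryover is a special case, \citet{khs2026} and \citet{karwa2026} give general
upper and lower bounds. Their focus is on minimax rates, whereas the designs above all
have the rate $m/T$ and differ only in the constant. Other work on switchbacks relies on
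a Markovian model of the system \citep{glynn2020, huwager2022}, which we do not assume.

This paper characterizes the minimax constant in the model of \citet{bsz2023} and gives a
practical design that comes close to it. We allow designs that react to past outcomes,
and estimators that are biased or nonlinear. Our first result is that $T/B^2$ times the
minimax risk converges to a constant $c_m$. This constant is the supremum of a sequence
of finite convex programs, and we bound the error of truncating the sequence. Our second
result is an explicit design and an unbiased linear estimator whose maximum risk is at
most $5.3(m+1)B^2/T$. For long carryover, this is one third of the maximum risk of the
optimal regular design. Since $c_m\ge 4(m+1)$, its maximum root mean squared error is
asymptotically within $16\%$ of the best possible. We do not find $c_m$ in closed form,
and we do not claim that the explicit design is exactly minimax.

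Our proofs use several existing ideas. The frequency-domain separation of the error into
a baseline part and a treatment-effect part is from \citet{hu2026}. Shifting and dilating
a periodic rule at random, so that its error is spread over a continuum of frequencies,
is a device from numerical integration \citep{krieg2017, ullrich2017}. The lower bound
combines convex duality with the argument behind the van Trees inequality
\citep{gill1995}. It also averages over a symmetry of the problem, as is customary in
minimax design \citep{wu1981, basse2019}. The reduction from bounded to binary outcomes
adapts an argument of \citet{hodges1950}.

Section~\ref{sec:setup} sets up the problem. Section~\ref{sec:minimax} characterizes the
minimax risk and presents the explicit design. Section~\ref{sec:extensions} treats
outcomes that are bounded only in mean square, and the case in which the
Horvitz--Thompson estimator must be kept. Section~\ref{sec:numbers} compares the
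resulting constants. All proofs are in the Appendix.

\section{Setup and notation}
\label{sec:setup}

\subsection{Switchback experiments}

Fix an integer $m\ge1$, the order of carryover, and write $M=m+1$. One unit receives
assignments $Z_t\in\{0,1\}$ in periods $t=1-m,\ldots,T$, and its outcome is recorded in
periods $t=1,\ldots,T$. The first $m$ assignments only initialize the experiment. We say
that period $t$ is \emph{clean with arm $a$} if $Z_{t-m}=\cdots=Z_t=a$. Two periods that
are clean with different arms must be at least $M$ apart.

\begin{definition}[Strategy]
A strategy consists of a random seed, a design and an estimator. The design gives each
$Z_t$ as a function of the seed and of the outcomes recorded before period $t$. The
estimator $\hat\tau$ is a function of the seed and of all recorded outcomes. The strategy
is nonadaptive if the assignments depend only on the seed.
\end{definition}

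\subsection{Potential outcomes and estimand}

The potential outcomes are fixed numbers, and the seed is the only source of randomness.
We make the assumptions of \citet{bsz2023}.

\begin{assumption}[Finite carryover and no anticipation]\label{a:carry}
The outcome in period $t$ is $Y_t^{\mathrm{obs}}=Y_t(Z_{t-m},\ldots,Z_t)$, for a fixed
function $Y_t:\{0,1\}^{M}\to\Reals$.
\end{assumption}

\begin{assumption}[Bounded outcomes]\label{a:bound}
All values of $Y_1,\ldots,Y_T$ lie in $[-B,B]$.
\end{assumption}

We call $Y=(Y_1,\ldots,Y_T)$ the schedule of potential outcomes, and abbreviate
$Y_t(a,\ldots,a)$ to $Y_t(a)$. The estimand is the average effect of sustained treatment,
\[
\tau=\frac1T\sum_{t=1}^T\{Y_t(1)-Y_t(0)\}.
\]

\section{Minimax designs}
\label{sec:minimax}

\subsection{Risk}

The risk of a strategy is its mean squared error. The minimax risk is
\[
R_T=\inf_{\text{strategies}}\ \sup_Y\ E(\hat\tau-\tau)^2,
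\]
where the supremum is over schedules that satisfy Assumptions~\ref{a:carry}
and~\ref{a:bound}. A strategy is unbiased if $E\hat\tau=\tau$ for all such schedules.

\subsection{A finite problem}
\label{sec:finite}

We will describe $R_T$ in terms of short experiments with binary outcomes. Fix a horizon
$n$ and let $\Xset_n=\{-1,1\}^{\{1,\ldots,n\}\times\{0,1\}}$. Each $x\in\Xset_n$ defines
a schedule in which $Y_t(a)=x_{ta}$ and every period that is not clean has outcome zero.
The total effect in this schedule is
\[
s(x)=\sum_{t=1}^n(x_{t1}-x_{t0}).
\]

A \emph{rule} is a design for horizon $n$ that uses no seed and reads outcomes in
$\{-1,0,1\}$. There are finitely many rules. A rule $d$ partitions $\Xset_n$ into
\emph{cells}, two points being in the same cell if they produce the same assignments and
outcomes. By induction over the periods, the cell of $x$ consists of all points that
agree with $x$ on the coordinates that $d$ observes when it is run on $x$. We call
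$(d,f)$ an \emph{admissible pair} if $f:\Xset_n\to\Reals$ is constant on each cell of $d$.

\begin{definition}[Finite program]\label{def:vn}
Let $v_n$ be the infimum of
\[
\max_{x\in\Xset_n}E\{f(x)-s(x)\}^2
\]
over finitely supported distributions on admissible pairs $(d,f)$ such that $Ef(x)=s(x)$
for every $x\in\Xset_n$.
\end{definition}

By Jensen's inequality, it is enough to use one function $f_d$ for each rule $d$. If
$p_d$ is the probability of $d$ and $g_d=p_df_d$, then the constraints are linear in
$(p_d,g_d)$ and the objective is $\max_x\sum_d\{g_d(x)-p_ds(x)\}^2/p_d$. Thus $v_n$ is
the value of a finite-dimensional convex program.

\subsection{The minimax risk}

Our first theorem shows that these programs determine the minimax risk to first order.

\begin{theorem}[Minimax risk]\label{th:minimax}
Let $c_m=\sup_{n\ge1}v_n/n$. Under Assumptions~\ref{a:carry} and~\ref{a:bound},
\[
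\lim_{T\to\infty}TR_T=c_mB^2 .
\]
Moreover, for every $T$ and every $\eta>0$, some unbiased strategy has maximum risk at
most $(c_m+\eta)B^2/T$.
\end{theorem}

The substance of the theorem is its lower bound. The number $v_n$ concerns only unbiased
strategies on $n$ periods, yet $v_n/n$ is an asymptotic lower bound for all strategies on
long horizons. In particular, accepting bias brings no first-order gain. Each $v_n/n$
bounds $c_m$ from below, and the next result gives matching bounds from above.

\begin{proposition}\label{prop:approx}
For an integer $\ell>m$, let $u_\ell=\max_{n\le2\ell}v_n/n$. Then
\[
4(m+1)\ \le\ u_\ell\ \le\ c_m\ \le\ \frac{u_\ell+4m^2/\ell}{(1-m/\ell)^2}.
\]
\end{proposition}

Together with Theorem~\ref{th:design} below, this gives $c_m=u_\ell+O(m^2/\ell)$ for
$\ell\ge2m$, so $c_m$ can be computed to any prescribed accuracy. The bound $4(m+1)$ is
the familiar constant $4$ of experiments without interference \citep{karwa2026}, applied
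to blocks of $m+1$ periods.

\subsection{A nearly minimax design}
\label{sec:design}

The programs of Definition~\ref{def:vn} grow very quickly with $n$, so they are not a
practical way to run an experiment. We now give a strategy in closed form. It is easiest
to describe on a continuous time axis, on which period $t$ is the interval $(t-1,t]$.
Define
\begin{equation}\label{eq:gamma}
\gamma(\nu)=\frac{1}{\{\cos(\pi\nu)+\pi\nu\sin(\pi\nu)\}^2}-\frac1{20},
\qquad 0<\nu\le\frac12,
\end{equation}
and set $\gamma(\nu)=0$ for $\nu>1/2$. This function is positive on $(0,1/2]$.

\begin{definition}[Random-period strategy]\label{def:rp}
Draw $\nu$ with density proportional to $\gamma$, let $L=M/(2\nu)$, and draw $U$
uniformly from $[0,2L)$. For $k\in\Ints$, the $k$-th core is the interval
\[
[a_k,b_k]=[U+kL-r,\ U+kL+r],\qquad r=(L-M)/2 .
\]
Its arm is $1$ if $k$ is even and $0$ if $k$ is odd.
\begin{enumerate}
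\item Assign the arm of core $k$ to all periods $t$ with
$\lceil b_{k-1}\rceil<t\le\lceil b_k\rceil$.
\item Let $\mu_k$ be the measure with density $2$ on $[a_k,b_k]$, plus a point mass $M$
at $a_k$ and a point mass $M$ at $b_k$. Let $w_{ta}$ be the sum of $\mu_k((t-1,t])$ over
the cores with arm $a$. Report
\[
\hat\tau=\frac1T\sum_{t=1}^T(w_{t1}-w_{t0})\,Y_t^{\mathrm{obs}} .
\]
\end{enumerate}
\end{definition}

In words, the arms alternate in runs of a common length $L$, up to rounding. The
estimator discards the gap between two consecutive cores, and gives the weight of that
gap in equal parts to its two endpoints, as in the trapezoid rule. The strategy is
nonadaptive and does not depend on $T$ or $B$.

\begin{theorem}[Random-period strategy]\label{th:design}
Under Assumption~\ref{a:carry}, the strategy of Definition~\ref{def:rp} is unbiased, and
for every $T$ and every schedule,
\[
E(\hat\tau-\tau)^2\ \le\ \frac{5.3\,(m+1)}{T}\cdot
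\frac1{2T}\sum_{t=1}^T\{Y_t(1)^2+Y_t(0)^2\}.
\]
Consequently, $4(m+1)\le c_m\le5.3(m+1)$.
\end{theorem}

It may seem surprising that so regular a design is robust, since a periodic assignment is
confounded with any cycle of the same period. The reason is that the period is random. A
given run length exposes the experiment to only a discrete set of frequencies, so the
distribution of $L$ gives direct control over the exposure at each frequency. We chose
the density in Equation~\eqref{eq:gamma} to make this exposure nearly constant over the
low frequencies, where it is largest.

\begin{remark}
Theorem~\ref{th:design} concerns mean squared error. The design uses only two random
numbers, and the error need not be approximately normal. Chebyshev's inequality gives
valid confidence intervals, but normal intervals are not justified by our results.
\end{remark}

\section{Extensions}
\label{sec:extensions}

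\subsection{Outcomes bounded in mean square}
\label{sec:l2}

The bound of Theorem~\ref{th:design} involves only the mean square of the outcomes. It is
therefore natural to consider the following class, which also appears in \citet{hu2026}.

\begin{assumption}[Bounded mean square]\label{a:l2}
$T^{-1}\sum_{t=1}^TY_t(a)^2\le B^2$ for $a=0,1$.
\end{assumption}

Call a vector $w=(w_{ta})\in\Reals^{2n}$ \emph{feasible} if $w_{t1}w_{t'0}=0$ whenever
$|t-t'|\le m$. The entries of $w$ may be negative. Write $\one$ for the vector of ones
and $\|\cdot\|$ for the operator norm, and define
\[
\lambda_n=2\inf\{\|\Cov(w)\|:\ w\text{ is a random feasible vector with }Ew=\one\}.
\]
Let $R_T'$ be the minimax risk when Assumption~\ref{a:l2} replaces
Assumption~\ref{a:bound}. Finally, let
$\Si(\pi)=\int_0^\pi x^{-1}\sin x\,dx=1.8519\ldots$

\begin{theorem}\label{th:l2}
Let $c_m'=\sup_n\lambda_n$. Then $TR_T'\to c_m'B^2$, and this limit is attained by
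nonadaptive designs with unbiased linear estimators. Moreover,
\[
\frac{2\pi}{\Si(\pi)}\cot\frac{\pi}{4(m+1)}\ \le\ c_m'\ \le\ 5.3(m+1).
\]
\end{theorem}

In this class, therefore, neither adaptivity nor nonlinearity helps to first order. The
lower bound exceeds $4.09(m+1)$ for every $m\ge1$, and its ratio to $m+1$ increases to
$8/\Si(\pi)=4.319\ldots$ Carryover thus costs strictly more here than a reduction of the
sample size by the factor $m+1$.

\subsection{Keeping the Horvitz--Thompson estimator}
\label{sec:ht}

Theorem~\ref{th:design} changes both the design and the estimator. To isolate the effect
of the design, we use the continuous-time setting and the estimator of \citet{hu2026}.
Here $t\in[0,T]$ and $m>0$ are real, the functions $t\mapsto Y_t(a)$ are measurable and
bounded by $B$, and $\tau=T^{-1}\int_0^T\{Y_t(1)-Y_t(0)\}\,dt$. Let $C_a(t)$ indicate
that arm $a$ is in force throughout $[t-m,t]$. For a design with $EC_a(t)=p$ for all $a$
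and $t$, the estimator is
\[
\hat\tau^{\mathrm{HT}}=\frac1{Tp}\int_0^T\{C_1(t)Y_t(1)-C_0(t)Y_t(0)\}\,dt .
\]

\begin{proposition}\label{prop:ht}
Draw $\nu\in(0,3/8]$ with density proportional to $\sec^2(\pi\nu)-0.06$, and alternate
the arms in runs of length $m/(2\nu)$ with a uniformly distributed phase. Then
$\hat\tau^{\mathrm{HT}}$ is unbiased, and
$E(\hat\tau^{\mathrm{HT}}-\tau)^2\le8.71\,mB^2/T$ for every $T$.
\end{proposition}

The design alone thus lowers the constant $16$ by more than $45\%$. The remaining gain in
Theorem~\ref{th:design} requires a different estimator.

\section{Numerical comparison}
\label{sec:numbers}

Table~\ref{tab:constants} evaluates the bounds for several orders of carryover. The
random-period strategy improves on the optimal regular design for every $m\ge1$. The
guaranteed reduction in maximum risk is about one third at $m=1$ and approaches two
thirds as $m$ grows.

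\begin{table}[h]
\centering
\begin{tabular}{lrrrr}
\hline
 & $m=1$ & $m=2$ & $m=5$ & $m=10$\\
\hline
Optimal regular design \citep{bsz2023} & 16 & 32 & 80 & 160\\
Random-period strategy, upper bound & 10.6 & 15.9 & 31.8 & 58.3\\
Any strategy, lower bound under Assumption~\ref{a:l2} & 8.19 & 12.66 & 25.77 & 47.43\\
Any strategy, lower bound under Assumption~\ref{a:bound} & 8 & 12 & 24 & 44\\
\hline
\end{tabular}
\caption{Maximum risk in units of $B^2/T$, as $T\to\infty$. The second row holds for
every $T$ and under either assumption.}
\label{tab:constants}
\end{table}

\section{Concluding remarks}

We have characterized the first-order minimax risk of switchback experiments with finite
carryover, over all designs and estimators. We have also given an explicit strategy whose
maximum risk is asymptotically within a factor $1.33$ of it.

Several questions remain. First, we do not know whether $c_m$ or $c_m'$ has a closed
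form, and we expect that both of our explicit bounds can be improved. Second, we do not
know whether adaptive designs help under Assumption~\ref{a:bound}. Third, it would be
useful to have a version of the random-period design that redraws its period from time to
time and admits a central limit theorem. Finally, all our results take $m$ as known.

\newpage
\appendix

\section{Proof of results in Section~\ref{sec:minimax}}

By rescaling, we take $B=1$ throughout the Appendix. Note that $v_n<\infty$: one may
assign a single arm throughout by a fair coin, and report twice the observed total with
the appropriate sign.

\subsection{Intermediate results and lemmas}

The first lemma converts a solution of the finite program into a strategy for all bounded
schedules.

\begin{lemma}\label{lem:round}
For every $n$ and $\eta>0$, there is a strategy for horizon $n$ that estimates
$S=\sum_{t=1}^n\{Y_t(1)-Y_t(0)\}$ without bias and with variance at most $v_n+\eta$, for
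every schedule with values in $[-1,1]$.
\end{lemma}

\begin{proof}
Draw $(d,f)$ from a distribution that is within $\eta$ of the infimum in
Definition~\ref{def:vn}. Independently, let $X\in\Xset_n$ have independent coordinates
with $EX_{ta}=Y_t(a)$. The experimenter can generate $X_{ta}$ from the seed whenever
period $t$ is clean with arm $a$. Run $d$, passing it $X_{ta}$ in such periods and zero
in all others. Let $O$ be the set of coordinates observed and $A$ the cell of $d$ that
contains $X$. Report
\[
\hat S=f(X)-\sum_{(t,a)\in O}(2a-1)\{X_{ta}-Y_t(a)\},
\]
which depends only on available quantities.

The cell $A$ fixes the coordinates in $O$ and leaves the others free. Hence
\[
E\{s(X)\mid d,f,A\}=S+\sum_{(t,a)\in O}(2a-1)\{X_{ta}-Y_t(a)\},
\]
and so $\hat S-S=E\{f(X)-s(X)\mid d,f,A\}$. Conditionally on $X$, the variable
$f(X)-s(X)$ has mean zero and second moment at most $v_n+\eta$. The claim follows from
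Jensen's inequality.
\end{proof}

The second lemma gives a dual certificate for the finite program.

\begin{lemma}\label{lem:dual}
Let $\lambda<v_n$. There are a strictly positive probability vector $P$ on $\Xset_n$ and
a vector $h$ with $\sum_xh(x)=0$ such that every admissible pair $(d,f)$ satisfies
\begin{equation}\label{eq:dual}
\sum_xP(x)\{f(x)-s(x)\}^2+\sum_xh(x)\{f(x)-s(x)\}\ \ge\ \lambda .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda'\in(\lambda,v_n)$. Let $F$ be the linear span of all functions $f$ that
occur in admissible pairs. It contains $s$, because every coordinate is observed by some
rule. Consider the set of points
\[
\big(E(f-s),\ E(f-s)^2\big)\in F\times\Reals^{\Xset_n}
\]
generated by finitely supported distributions on admissible pairs. This set is convex,
and it is disjoint from the convex set $\{0\}\times(-\infty,\lambda']^{\Xset_n}$. Some
nonzero $(h,P)\in F\times\Reals^{\Xset_n}$ therefore separates the two. The separating
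functional is bounded above on the second set, so $P\ge0$, and the left side of
Equation~\eqref{eq:dual} is at least $\lambda'\sum_xP(x)$ for every admissible pair.

Suppose that $P=0$. Admissible functions can be multiplied by any real number, so $h$ is
orthogonal to all of them. Since $h\in F$, this gives $h=0$, a contradiction. We may thus
normalize $P$ to have total mass one.

If $(d,f)$ is admissible, then so is the pair formed by $x\mapsto-f(-x)$ and the rule
that applies $d$ to the negated outcomes. Since $s$ is odd, the inequality also holds for
$P(-x)$ and $-h(-x)$. Averaging the two inequalities, we may assume that $h$ is odd, and
then $\sum_xh(x)=0$.

Finally, add $\eta>0$ to every $P(x)$, which preserves the inequality, and divide $P$ and
$h$ by $1+\eta|\Xset_n|$. For small $\eta$, the new right side,
$\lambda'/(1+\eta|\Xset_n|)$, is at least $\lambda$.
\end{proof}

The last lemma contains the estimates needed for the random-period strategy. Define
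\[
k_1(x)=\cos x+x\sin x,\qquad k_0(x)=\sin x-x\cos x,
\]
and note that $k_0(x)^2+k_1(x)^2=1+x^2$.

\begin{lemma}\label{lem:spectrum}
The function $\gamma$ of Equation~\eqref{eq:gamma} satisfies
$\int_0^{1/2}\gamma(\nu)\,d\nu\ge0.306$. Moreover, for $i\in\{0,1\}$ and all $\omega>0$,
\begin{equation}\label{eq:spectrum}
k_i(\pi\omega)^2\sum_{\substack{j\ge1\\ j\equiv i\ (\mathrm{mod}\ 2)}}
\frac{\gamma(\omega/j)}{j^3}\ \le\ 1 .
\end{equation}
\end{lemma}

\begin{proof}
On $[0,\pi/2]$ we have $k_1'(y)=y\cos y\in[0,1]$, with $k_1(0)=1$ and $k_1(\pi/2)=\pi/2$.
Therefore $\max(1,y)\le k_1(y)\le\pi/2$, and
\begin{equation}\label{eq:gammabounds}
0<\gamma(\nu)\le\min\{0.95,\ (\pi\nu)^{-2}\},\qquad 0<\nu\le1/2 .
\end{equation}

An antiderivative of $k_1$ is $2\sin y-y\cos y$. It follows that the averages of $k_1$
over the four quarters of $[0,\pi/2]$ are at most $1.0252$, $1.1620$, $1.3702$ and
$1.5358$. Applying Jensen's inequality to $k_1^{-2}$ on each quarter,
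\[
\int_0^{1/2}\gamma(\nu)\,d\nu\ \ge\ \frac{0.9514+0.7406+0.5326+0.4239}{8}-\frac1{40}\ >\ 0.306 .
\]

We turn to Equation~\eqref{eq:spectrum}. Suppose first that $i=1$ and $\omega\le1/2$. We
have
\begin{equation}\label{eq:zeta}
\sum_{j=3,5,\ldots}j^{-3}=\tfrac78\zeta(3)-1<0.052 .
\end{equation}
The sum in Equation~\eqref{eq:spectrum} is then at most
$k_1(\pi\omega)^{-2}-0.05+0.95\times0.052$, which is less than $k_1(\pi\omega)^{-2}$.

In the remaining cases, let $J$ be the smallest positive integer of parity $i$ with
$J\ge2\omega$. Then $J\ge2$, and the terms with $j<J$ vanish. Bound $k_i(\pi\omega)^2$ by
$1+\pi^2\omega^2$. By Equation~\eqref{eq:gammabounds}, the term $j=J$ contributes at most
$J^{-3}+J^{-1}$. By convexity,
\[
\sum_{j=J+2,J+4,\ldots}j^{-3}\le\frac12\int_{J+1}^\infty y^{-3}\,dy=\frac1{4(J+1)^2}.
\]
Since $\omega\le J/2$, the left side of Equation~\eqref{eq:spectrum} is at most
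\[
\frac1{J^3}+\frac1J+\frac{1+\pi^2J^2/4}{4(J+1)^2}.
\]
For $J=2$ this is less than $0.93$. For $J\ge3$ it is at most $1/27+1/3+\pi^2/16<0.99$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:minimax}}

\begin{proof}
Lemma~\ref{lem:round} with $n=T$ proves the last statement of the theorem and shows that
$TR_T\le c_m$. It remains to prove that $\liminf_TTR_T\ge v_n/n$ for each $n$. Fix $n$,
$\lambda<v_n$ and $\varepsilon>0$, and take $P$ and $h$ from Lemma~\ref{lem:dual}.

\medskip\noindent\emph{One block.}
For small $|\theta|$, the vector $P_\theta=P+\theta h$ is a strictly positive probability
vector. For a rule $d$, let $A_x$ denote the cell that contains $x$. For a cell $A$, let
$h(A)=\sum_{x\in A}h(x)$, and let $s_\theta(A)$ be the conditional mean of $s$ on $A$
under $P_\theta$. Define
\begin{align*}
V_d(\theta)&=\sum_xP_\theta(x)\{s(x)-s_\theta(A_x)\}^2,\qquad
I_d(\theta)=\sum_A\frac{h(A)^2}{P_\theta(A)},\\
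D_d(\theta)&=\sum_AP_\theta(A)\,\partial_\theta s_\theta(A)
=\sum_xh(x)\{s(x)-s_\theta(A_x)\}.
\end{align*}
Apply Equation~\eqref{eq:dual} to $f(x)=s_0(A_x)-h(A_x)/\{2P(A_x)\}$. Its first sum
equals $V_d(0)+I_d(0)/4$ and its second sum equals $-D_d(0)-I_d(0)/2$. There are finitely
many rules, so by continuity there is a $\delta>0$ such that
\begin{equation}\label{eq:oneblock}
V_d(\theta)-D_d(\theta)-\tfrac14I_d(\theta)\ \ge\ \lambda-\varepsilon
\qquad\text{for all $d$ and all $|\theta|\le\delta$.}
\end{equation}

\medskip\noindent\emph{The prior.}
Draw $\theta$ from the density $\varpi(\theta)=\delta^{-1}\cos^2\{\pi\theta/(2\delta)\}$
on $[-\delta,\delta]$. Its Fisher information is $\int(\varpi')^2/\varpi=\pi^2/\delta^2$.
Let $k=\lfloor T/n\rfloor$. Given $\theta$, draw $x^1,\ldots,x^k$ independently from
$P_\theta$, and use the schedule defined by $x^j$ in the $j$-th block of $n$ periods. Set
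all outcomes after period $kn$ to zero. Then $S=T\tau=\sum_js(x^j)$.

Take any strategy, fix the value of its seed, and let $\hat S=T\hat\tau$. Given the data
from earlier blocks, the design acts on block $j$ as some rule $d_j$. The initial $m$
assignments of this rule are those of the $m$ periods that precede the block. Let $A_j$
be the cell of $d_j$ that contains $x^j$. Then $d_j$ is a function of
$A_1,\ldots,A_{j-1}$, and $\hat S$ is a function of $\mathbf A=(A_1,\ldots,A_k)$.

Given $\theta$, a possible value of $\mathbf A$ has probability
$q_\theta(\mathbf A)=\prod_jP_\theta(A_j)$. Given $\theta$ and $\mathbf A$, the $x^j$ are
independent with laws $P_\theta(\cdot\mid A_j)$. Writing
$\psi=\sum_js_\theta(A_j)=E(S\mid\theta,\mathbf A)$, we obtain
\begin{equation}\label{eq:split}
E(\hat S-S)^2=E\sum_{j=1}^kV_{d_j}(\theta)+E(\hat S-\psi)^2 .
\end{equation}

\medskip\noindent\emph{The score.}
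Let
\[
\sigma=\partial_\theta\log\{\varpi(\theta)q_\theta(\mathbf A)\}
=\frac{\varpi'(\theta)}{\varpi(\theta)}+\sum_{j=1}^k\frac{h(A_j)}{P_\theta(A_j)} .
\]
Since $\sum_xh(x)=0$, the $j$-th summand has mean zero given $\theta,A_1,\ldots,A_{j-1}$.
Hence $E\sigma^2=\pi^2/\delta^2+E\sum_jI_{d_j}(\theta)$. Since $\varpi(\pm\delta)=0$ and
$\hat S$ does not depend on $\theta$, integration by parts gives
\[
E\{(\hat S-\psi)\sigma\}
=\sum_{\mathbf A}\int(\hat S-\psi)\,\partial_\theta(\varpi q_\theta)\,d\theta
=E\,\partial_\theta\psi=E\sum_{j=1}^kD_{d_j}(\theta).
\]
Expanding $E(\hat S-\psi+\sigma/2)^2\ge0$, we find
\[
E(\hat S-\psi)^2\ \ge\ -E\sum_{j=1}^k\Big\{D_{d_j}(\theta)+\tfrac14I_{d_j}(\theta)\Big\}
-\frac{\pi^2}{4\delta^2}.
\]
Together with Equations~\eqref{eq:oneblock} and~\eqref{eq:split}, this yields
\[
E(\hat S-S)^2\ \ge\ k(\lambda-\varepsilon)-\frac{\pi^2}{4\delta^2}.
\]
The bound holds for every value of the seed, and the prior is supported on bounded
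schedules. It is therefore a lower bound on $T^2R_T$. As $\delta$ does not depend on $T$,
we conclude that $\liminf_TTR_T\ge(\lambda-\varepsilon)/n$. Let $\varepsilon\downarrow0$
and $\lambda\uparrow v_n$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

\begin{proof}
The inequality $u_\ell\le c_m$ holds by definition. For the first inequality, it is
enough to show that $v_M\ge4M^2$. With horizon $M$, all clean periods have the same arm.
A rule sees only zeros before its first clean period, so this arm is determined by the
rule alone. Let $H$ be the event that the rule drawn observes arm $1$.

Restrict attention to points with $x_{t1}=a$ and $x_{t0}=b$ for all $t$, so that
$s(x)=M(a-b)$. On such points, $f=\alpha+\beta a$ on $H$ and $f=\alpha-\beta b$ on $H^c$,
for some random $\alpha$ and $\beta$. Unbiasedness forces $E(\beta;H)=E(\beta;H^c)=M$. At
$a=b=1$ and at $a=b=-1$ we have $s=0$, and the average of the two risks is
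$E(\alpha^2+\beta^2)\ge(E\beta)^2=4M^2$.

For the last inequality, we cut a long experiment into short ones at random. For each
$j\in\Ints$, draw $Q_j$ independently and uniformly from $\{j\ell+1,\ldots,(j+1)\ell\}$,
and call $G_j=\{Q_j,\ldots,Q_j+m-1\}$ a gap. Let $\chi_t$ indicate that $t$ lies in no
gap. The expected number of gaps that contain $t$ is $m/\ell$, so
$p_t=E\chi_t\ge\rho$, where $\rho=1-m/\ell$.

The periods $t\in\{1,\ldots,T\}$ with $\chi_t=1$ form maximal intervals of length at most
$2\ell$, separated by at least $m$ periods. We can therefore run independent experiments
on these intervals, each initialized by the $m$ periods before it. On each interval,
apply Lemma~\ref{lem:round} to the rescaled outcomes $\rho Y_t/p_t$, and divide the
estimate by $\rho$. Let $\hat S$ be the sum of the results. Given the gaps, $\hat S$ has
variance at most $T(u_\ell+\eta)/\rho^2$ and mean
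\[
\Phi=\sum_{t=1}^T\frac{\chi_t}{p_t}\{Y_t(1)-Y_t(0)\},\qquad\text{where }E\Phi=T\tau .
\]

The Efron--Stein inequality \citep[Chapter 3]{blm2013} gives
$\Var(\Phi)\le\sum_jE(\Phi-\Phi_j)^2$ whenever each $\Phi_j$ is a function of
$(Q_i)_{i\ne j}$. Take $\Phi_j$ to be the value of $\Phi$ when the gap $G_j$ is deleted.
With $N_j=|G_j\cap\{1,\ldots,T\}|\le m$, we have $|\Phi-\Phi_j|\le2N_j/\rho$ and
$\sum_jEN_j=Tm/\ell$. Hence $\Var(\Phi)\le4Tm^2/(\ell\rho^2)$, and
\[
TR_T\le\frac{u_\ell+\eta+4m^2/\ell}{\rho^2}.
\]
Let $\eta\downarrow0$ and $T\to\infty$, and apply Theorem~\ref{th:minimax}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:design}}

\begin{proof}
We first check that only clean periods receive weight. If $\mu_k((t-1,t])>0$, then
$\lceil a_k\rceil\le t\le\lceil b_k\rceil$. Since $a_k=b_{k-1}+M$ and $M$ is an integer,
$t-m\ge\lceil b_{k-1}\rceil+1$. All of the periods $t-m,\ldots,t$ thus have the arm of
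core $k$.

Let $\phi_a(y)=Y_{\lceil y\rceil}(a)$ for $y\in(0,T]$, and $\phi_a(y)=0$ otherwise. Let
$\mu$ be the measure with density $2$ on $[-r,r]$, plus point masses $M$ at $-r$ and at
$r$. For fixed $\nu$,
\[
T\hat\tau=\sum_{k\text{ even}}\int\phi_1(U+kL+y)\,\mu(dy)
-\sum_{k\text{ odd}}\int\phi_0(U+kL+y)\,\mu(dy),
\]
which is a bounded function of $U$ with period $2L$. Write
$\hat\phi(\xi)=\int\phi(y)e^{-2\pi\mathrm{i}\xi y}\,dy$. By Fubini's theorem and the
symmetry of $\mu$, the $j$-th Fourier coefficient of this function is
\begin{equation}\label{eq:coef}
\frac{\hat\mu(\xi_j)}{2L}\big\{\hat\phi_1(\xi_j)-(-1)^j\hat\phi_0(\xi_j)\big\},
\qquad \xi_j=\frac{j}{2L}=\frac{j\nu}{M}.
\end{equation}
The total mass of $\mu$ is $2(L-M)+2M=2L$. The coefficient at $j=0$ is therefore $T\tau$,
which proves unbiasedness.

For $j\ge1$, put $x=\pi j\nu$. Then $2\pi\xi_jr=\pi j/2-x$, and
\[
\frac{\hat\mu(\xi_j)}{2L}
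=\frac{2}{\pi j}\Big\{\sin\Big(\frac{\pi j}2-x\Big)+x\cos\Big(\frac{\pi j}2-x\Big)\Big\}
=\pm\frac{2}{\pi j}\,k_{i}(x),
\]
where $i\in\{0,1\}$ is the parity of $j$. Let $\psi_1=(\phi_1+\phi_0)/2$ and
$\psi_0=(\phi_1-\phi_0)/2$. The coefficients at $j$ and $-j$ have the same modulus, so
Parseval's identity gives
\[
T^2E\{(\hat\tau-\tau)^2\mid\nu\}
=2\sum_{i=0}^1\ \sum_{\substack{j\ge1\\ j\equiv i}}
\frac{16\,k_i(\pi j\nu)^2}{\pi^2j^2}\,\big|\hat\psi_i(j\nu/M)\big|^2 .
\]

Let $\Gamma=\int_0^{1/2}\gamma$. Integrate against the density $\gamma/\Gamma$, and
substitute $\omega=j\nu$ in the $j$-th term. This gives
\begin{equation}\label{eq:riskformula}
T^2E(\hat\tau-\tau)^2=\frac{16}{\pi^2\Gamma}\sum_{i=0}^1 2\int_0^\infty
\Big\{k_i(\pi\omega)^2\sum_{\substack{j\ge1\\ j\equiv i}}\frac{\gamma(\omega/j)}{j^3}\Big\}
\big|\hat\psi_i(\omega/M)\big|^2\,d\omega .
\end{equation}
By Lemma~\ref{lem:spectrum}, the expression in braces is at most one, and
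$16/(\pi^2\Gamma)\le16/(0.306\,\pi^2)<5.3$. By Plancherel's theorem,
\[
\sum_{i=0}^12\int_0^\infty\big|\hat\psi_i(\omega/M)\big|^2d\omega
=M\int(\psi_0^2+\psi_1^2)=\frac M2\sum_{t=1}^T\{Y_t(1)^2+Y_t(0)^2\}.
\]
This proves the risk bound. The bounds on $c_m$ now follow from Theorem~\ref{th:minimax}
and Proposition~\ref{prop:approx}.
\end{proof}

\section{Proof of results in Section~\ref{sec:l2}}

The proof of Theorem~\ref{th:l2} parallels that of Theorem~\ref{th:minimax}, with a
Gaussian prior. We begin with the dual certificate.

\begin{lemma}\label{lem:dual2}
Let $\lambda<\lambda_n$. There are a vector $h\in\Reals^{2n}$ and a positive semidefinite
matrix $\Sigma$, whose diagonal entries sum to $1/2$ within each arm, such that
\[
(w-\one)^\top\Sigma\,(w-\one)+h^\top(w-\one)\ \ge\ \lambda/2
\qquad\text{for every feasible }w\in\Reals^{2n}.
\]
\end{lemma}

\begin{proof}
Consider the points $\big(E(w-\one),\,E(w-\one)(w-\one)^\top\big)$ generated by random
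feasible vectors with finite second moments. They form a convex set that is disjoint from
$\{0\}\times\{V:V\preceq(\lambda/2)I\}$. Separation gives a nonzero pair $(h,\Sigma)$,
with $\Sigma\succeq0$, for which the left side is at least $(\lambda/2)\tr\,\Sigma$. All
multiples of a coordinate vector are feasible, so $\Sigma=0$ would force $h=0$. We may
thus take $\tr\,\Sigma=1$. Exchanging the two arms preserves feasibility and fixes
$\one$. Averaging $(h,\Sigma)$ over this exchange gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:l2}]
Encode a schedule by the vector $y$ with $y_{t1}=Y_t(1)$ and $y_{t0}=-Y_t(0)$, so that
$T\tau=\one^\top y$.

\medskip\noindent\emph{Upper bounds.}
If $w$ is feasible, then the windows $\{t-m,\ldots,t\}$ with $w_{t1}\ne0$ are disjoint
from those with $w_{t0}\ne0$. Some assignment path therefore reveals every coordinate in
the support of $w$. When $Ew=\one$, the estimator $w^\top y/T$ is unbiased, and its
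variance is at most $\|\Cov(w)\|\,|y|^2/T^2\le2\|\Cov(w)\|/T$. Thus
$TR_T'\le\lambda_T\le c_m'$. The weights of Definition~\ref{def:rp} are feasible, and
Theorem~\ref{th:design} shows that they satisfy $Ew=\one$ and $2\|\Cov(w)\|\le5.3M$.
Hence $c_m'\le5.3M$.

\medskip\noindent\emph{Lower bound on the risk.}
Fix $n$, $\lambda<\lambda_n$ and $\varepsilon\in(0,1)$, and take $h$ and $\Sigma$ from
Lemma~\ref{lem:dual2}. Let $k=\lfloor T/n\rfloor$ and $\sigma^2=2(1-\varepsilon)n$. On
the $j$-th block of $n$ periods, set $y^j=\sigma(N^j+\xi h)$, where the
$N^j\sim\mathcal N(0,\Sigma)$ and $\xi\sim\mathcal N(0,k^{-1/2})$ are independent. Set
all other potential outcomes to zero.

Take any strategy. Since $|\tau|\le2$ under Assumption~\ref{a:l2}, we may assume that
$|\hat\tau|\le2$. For an assignment path $z$, let $y_z$ be the subvector of $y$ that $z$
reveals. The event $\{Z=z\}$, and the value of $\hat\tau$ on it, are determined by the
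seed and $y_z$. The Gaussian residual $\one^\top y-E(\one^\top y\mid y_z)$ is independent
of both. Summing over $z$,
\[
T^2E(\hat\tau-\tau)^2\ \ge\ \min_z\Var(\one^\top y\mid y_z)\ \ge\
\inf_{w\text{ feasible}}\Var\{(w-\one)^\top y\}.
\]
The restrictions $w^j$ of a feasible $w$ to the blocks are feasible. With
$b=\sum_jh^\top(w^j-\one)$, Lemma~\ref{lem:dual2} gives
\[
\Var\{(w-\one)^\top y\}\ \ge\ \sigma^2\big(k\lambda/2-b+k^{-1/2}b^2\big)
\ \ge\ \sigma^2\big(k\lambda/2-\sqrt k/4\big).
\]
The Bayes risk is therefore at least $\{(1-\varepsilon)\lambda-o(1)\}/T$.

It remains to account for schedules that violate Assumption~\ref{a:l2}. The coordinates
of $y$ in one arm form a centered Gaussian vector. Its expected squared norm is at most
$(1-\varepsilon)T+O(\sqrt T)$, and its covariance has operator norm $O(\sqrt T)$. A
centered Gaussian vector $N$ with covariance $C$ satisfies
$\Pr(|N|\ge E|N|+u)\le\exp\{-u^2/(2\|C\|)\}$ \citep[Chapter 5]{blm2013}. Hence
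Assumption~\ref{a:l2} fails with probability at most $2e^{-c\sqrt T}$, for some $c>0$ and
all large $T$. Since $E(2+|\tau|)^4=O(1)$, the Cauchy--Schwarz inequality shows that this
event contributes $o(1/T)$ to the Bayes risk, uniformly over strategies. We conclude that
$\liminf_TTR_T'\ge(1-\varepsilon)\lambda$, and so $TR_T'\to c_m'$.

\medskip\noindent\emph{Lower bound on $c_m'$.}
Let $w\in\Reals^{2n}$ be a random feasible vector with $Ew=\one$ and
$2\|\Cov(w)\|=\lambda$. Let $C$ be the matrix with entries $\Cov(w_{t1},w_{t'0})$.
Feasibility gives $C_{tt'}=-1$ for $|t-t'|\le m$. Also, $C$ is an off-diagonal block of
$\Cov(w)-(\lambda/4)I$, so $\|C\|\le\lambda/4$.

We test $C$ against the classical Rogosinski kernel. (For large $m$, optimizing the
kernel leads to the extremal problem of \citealp{hb1993}.) Let
$\kappa(u)=\cos(\pi u/2)$ for $|u|\le1$ and $\kappa(u)=0$ otherwise. Its Fourier
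transform is
\[
\hat\kappa(\omega)=\frac4\pi\,\frac{\cos(2\pi\omega)}{1-16\omega^2}
=\frac{\cos(\pi x)}{\pi}\Big(\frac1{x+1/2}-\frac1{x-1/2}\Big),\qquad x=2\omega .
\]
The absolute value of the last expression has integral
$\pi^{-1}\int_0^1u^{-1}\sin(\pi u)\,du=\Si(\pi)/\pi$ over $x\in[0,1/2]$. It has the same
integral over $x\in[1/2,\infty)$, by telescoping. Hence
$\int|\hat\kappa(\omega)|\,d\omega=2\Si(\pi)/\pi$.

The number $\kappa\{(t-t')/M\}$ vanishes unless $|t-t'|\le m$. By Fourier inversion,
\[
\sum_{t,t'=1}^n\kappa\Big(\frac{t-t'}M\Big)
=-\int\hat\kappa(\omega)\sum_{t,t'=1}^nC_{tt'}\,e^{2\pi\mathrm i\omega(t-t')/M}\,d\omega
\ \le\ \frac{2\,\Si(\pi)}{\pi}\cdot\frac{n\lambda}4 .
\]
Taking the infimum over $w$, we may replace $\lambda$ by $\lambda_n$, and hence by
$c_m'$. As $n\to\infty$, the left side divided by $n$ tends to
$\sum_{|u|\le m}\cos\{\pi u/(2M)\}=\cot\{\pi/(4M)\}$. This gives the stated bound.
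\end{proof}

\section{Proof of results in Section~\ref{sec:ht}}

\begin{proof}[Proof of Proposition~\ref{prop:ht}]
Let $\tilde\gamma(\nu)=\sec^2(\pi\nu)-0.06$ on $(0,3/8]$ and $\tilde\gamma(\nu)=0$
elsewhere. Direct integration gives
\begin{align*}
\Gamma_0&=\int\tilde\gamma(\nu)\,d\nu=\frac{1+\sqrt2}{\pi}-0.06\cdot\frac38=0.74596\ldots,\\
\Gamma_1&=\int\Big(\frac12-\nu\Big)\tilde\gamma(\nu)\,d\nu
=\frac{1+\sqrt2}{8\pi}-\frac{\log\cos(3\pi/8)}{\pi^2}-0.06\cdot\frac{15}{128}=0.18635\ldots
\end{align*}
A run of length $L=m/(2\nu)$ has a clean part of length $L-m$. Therefore
$p=E(1/2-\nu)=\Gamma_1/\Gamma_0$.

The estimator has the form used in the proof of Theorem~\ref{th:design}, with $m$ in
place of $M$, and with $\mu$ equal to $1/p$ times Lebesgue measure on $[-r,r]$, where
$r=(L-m)/2$. For $j\ge1$,
\[
\frac{\hat\mu(\xi_j)}{2L}=\frac{\sin(\pi j/2-\pi j\nu)}{\pi jp}.
\]
Let $\tilde k_1=\cos$ and $\tilde k_0=\sin$. We claim that Equation~\eqref{eq:spectrum}
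holds with $\tilde k_i$ and $\tilde\gamma$ in place of $k_i$ and $\gamma$. Note that
$\tilde\gamma<7$, and recall Equation~\eqref{eq:zeta}.
\begin{itemize}
\item If $i=1$ and $\omega\le3/8$, the terms of the sum with $j\ge3$ total at most
$0.052\{\sec^2(\pi/8)-0.06\}<0.06$. The whole sum is thus at most $\sec^2(\pi\omega)$.
\item If $i=1$ and $\omega>3/8$, the term $j=1$ vanishes, and the sum is at most
$7\times0.052<1$.
\item If $i=0$, the term $j=2$ contributes at most
$\sin^2(\pi\omega)\sec^2(\pi\omega/2)/8\le1/2$. The other terms contribute at most
$7\{\zeta(3)-1\}/8<0.18$.
\end{itemize}
The computation that led to Equation~\eqref{eq:riskformula} now shows that the Fourier
coefficients with $j\ne0$ contribute
\begin{equation}\label{eq:htwithin}
E\,\Var(\hat\tau^{\mathrm{HT}}\mid\nu)\ \le\ \frac{4}{\pi^2p^2\Gamma_0}\cdot\frac mT
=\frac{4\Gamma_0}{\pi^2\Gamma_1^2}\cdot\frac mT\ <\ \frac{8.71\,m}{T}.
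\end{equation}
The coefficient at $j=0$ gives
$E(\hat\tau^{\mathrm{HT}}\mid\nu)=\tau\,(1/2-\nu)/p$, so the estimator is unbiased.

\medskip\noindent\emph{Scope of the bound.}
Unlike the estimator of Definition~\ref{def:rp}, $\hat\tau^{\mathrm{HT}}$ is not unbiased
conditionally on $\nu$. The argument above therefore proves
\begin{equation}\label{eq:htfull}
E(\hat\tau^{\mathrm{HT}}-\tau)^2\ \le\ \frac{8.71\,mB^2}{T}+\frac{\Var(\nu)}{p^2}\,\tau^2 .
\end{equation}
\textbf{The inequality in Proposition~\ref{prop:ht}, and the comparison that follows it,
hold only for schedules with $\tau=0$.} For other schedules, the second term in
Equation~\eqref{eq:htfull} is part of the risk and does not vanish as $T$ grows. The
proposition should thus be read as a bound on the variance under the null hypothesis of
no average effect, and not as a bound on the maximum risk. No other result in this paper
depends on it.
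\end{proof}

\end{document}
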